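\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\def\eqnn#1{(\ref{eq:#1})}
\def\vev#1{\langle#1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pf#1{\noindent{\it #1.}\ }
\def\done{\hfill$\Box$\medskip}
\begin{document}
\title{Violations of local equilibrium and the hottest thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that local equilibrium is violated in the lattice $\phi^4$
  theory under thermal gradients, for any size and dimension, when the
  boundary momenta are resampled at random times. In every steady
  state, the momentum distribution at every site has a tail at least
  as heavy, on the logarithmic scale, as the Maxwellian of the hotter
  thermostat. Hence no site with a lower kinetic temperature is
  Maxwellian. For the FPU--$\beta$ chain, and for the $\phi^4$ chain
  with an arbitrarily weak quartic coupling, we also prove that a
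  steady state exists and that the bound is attained, for exponential
  or bounded random intervals between kicks. The temperature of the
  tail is then independent of the site, the size, the colder
  temperature and the statistics of the kicks.
\end{abstract}

\maketitle

A body that conducts heat is normally described by assigning a
temperature to each of its parts. This presumes local equilibrium, and
in particular that each momentum is Maxwellian. For anharmonic
lattices with Hamiltonian bulk dynamics, most of what is known about
this assumption comes from simulations. Aoki and Kusnezov\cite{ak-le}
measured the fourth momentum cumulant in the $\phi^4$ theory and the
FPU (Fermi--Pasta--Ulam) model with deterministic thermostats, and
found
\begin{equation}
  \label{eq:le}
  \delta_{LE}=\frac{\vev{p^4}-3\vev{p^2}^2}{3T^2}
  \simeq C_{LE}\left(\frac{\nabla T}{T}\right)^2 ,
\end{equation}
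with a coefficient that grows with the size. Aoki\cite{aoki} observed
the same behavior with thermostats that resample the boundary momenta,
but with a coefficient that changes with the time between kicks. He
asked whether the local momentum distribution can be expressed through
local variables, whether its thermostat dependence is an effect of
small size, and which of its properties are universal.

The rigorous results closest to these questions are bounds on the
steady state. For a chain coupled to two reservoirs, Rey-Bellet and
Thomas\cite{rt00} showed that the rate function of the steady state in
the low temperature limit lies between those of the two Gibbs states.
For diffusive thermostats, and couplings that grow at least as fast as
the pinning, $e^{\beta H}$ is known to be integrable for $\beta$ below
the inverse of the highest temperature\cite{rt02,cehr}. These bounds
do not determine the tail at a site inside the system, and they allow
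it to be Maxwellian at the local temperature. This is what happens in
the harmonic chain with Langevin thermostats\cite{rll}. In the
Kipnis--Marchioro--Presutti model the steady state is instead a
mixture over random temperatures\cite{dfg}, but there the bulk
dynamics is itself random. The $\phi^4$ theory has a further
difficulty: its sites decouple at high energy, and breathers obstruct
the transport\cite{hm,review}. One might therefore expect that a large
fluctuation of a thermostat cannot reach a distant site without heavy
losses.

Here we show that the losses are negligible on the logarithmic scale.
We work on a lattice $\{1,\dots,L\}\times\Sigma$ of $L\geq2$ layers.
The cross section $\Sigma$ is a point in one dimension, and a finite
box or torus otherwise. The Hamiltonian is
$H=\sum_jp_j^2/2+U_2+U_4$, where
\begin{equation}
  \label{eq:ham}
  U_2=\sum_{\vev{jk}}\frac{(\phi_j-\phi_k)^2}{2}
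      +\sum_j\frac{m_j\phi_j^2}{2},\qquad
  U_4=b\sum_{\vev{jk}}\frac{(\phi_j-\phi_k)^4}{4}
      +\sum_j\frac{\lambda_j\phi_j^4}{4}.
\end{equation}
The sums over $\vev{jk}$ run over nearest neighbors, and the constants
$m_j\geq0$ allow for a mass term and for free or fixed ends. We
consider two cases.
\begin{itemize}
\item[(A)] The $\phi^4$ theory in any dimension: $b=0$ and
  $\lambda_j=1$.
\item[(B)] One dimensional chains with $b>0$ and $\lambda_j\geq0$, not
  all zero. These include the FPU--$\beta$ chain with fixed ends, and
  the $\phi^4$ chain with any positive quartic coupling.
\end{itemize}

The sites of the first layer, which we call hot, are thermostatted at
$T_+$. Those of the last layer are thermostatted at $T_-$, with
$0<T_-\leq T_+$. Each of these sites has a clock with identically
distributed positive intervals. When the clock rings, the momentum is
replaced by a Maxwellian variable at the temperature of the
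thermostat. All intervals and new momenta are independent. We assume
that, for some $\delta>0$, the law of the interval at site $i$
dominates a positive multiple of Lebesgue measure on a window
\begin{equation}
  \label{eq:window}
  [\tau_i-4\delta,\tau_i+4\delta]\subset(0,\infty).
\end{equation}
This covers the Andersen thermostat\cite{andersen}, whose intervals
are exponential. It also covers the thermostat of \cite{aoki} once its
intervals are given an arbitrarily small random spread.

The state is $z=(x,r)$, where $x=(\phi,p)$ and $r_i$ is the time
remaining until the next ring at $i$. A steady state is an invariant
probability measure for this Markov process. For exponential clocks,
$x$ alone is Markov, and we take $r$ to be exponential and independent
of $x$ in a steady state. To describe large fluctuations we define
\begin{equation}
  \label{eq:scale}
  S_a(\phi,p)=(a\phi,a^2p),\qquad H_0=H-U_2,\qquad
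  H(S_ay)=a^4H_0(y)+a^2U_2(y).
\end{equation}
The map $S_a^{-1}$ turns the flow of $H$ for a time $t$ into the flow
of $H_0+a^{-2}U_2$ for a time $at$. By a {\it finite time average} we
mean the law of $x$, from a fixed initial state, averaged over
$[0,t(a)]$, where $t(a)/a\to\infty$ and $t(a)/a^4\to0$.

\begin{theorem}
  In case (A) or (B), let $\mu$ be the law of $x$ in any steady state,
  or a finite time average. For every open set $O$ of phase space,
  \begin{equation}
    \label{eq:lower}
    \liminf_{a\to\infty}a^{-4}\log\mu(S_aO)\geq-\inf_{O}H_0/T_+ .
  \end{equation}
\end{theorem}

\begin{theorem}
  For finite time averages, in both cases, every closed set $F$
  satisfies
  \begin{equation}
    \label{eq:upper}
    \limsup_{a\to\infty}a^{-4}\log\mu(S_aF)\leq-\inf_{F}H_0/T_+ .
  \end{equation}
  In case (B), suppose that both clocks are exponential, or that both
  have bounded intervals with a density. Then a steady state exists,
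  and every steady state satisfies \eqnn{upper}.
\end{theorem}

Together, \eqnn{lower} and \eqnn{upper} are the large deviation
principle of the Gibbs state at $T_+$. Taking $O=\{p_j>1\}$, we obtain
in every steady state and at every site
\begin{equation}
  \label{eq:tail}
  \liminf_{s\to\infty}\frac{2}{s^2}\log\mu(p_j>s)\geq-\frac1{T_+}.
\end{equation}
Thus {\it a site whose kinetic temperature $T_j=\vev{p_j^2}$ is below
$T_+$ is never Maxwellian}. If its moments are finite, it has
infinitely many non-zero cumulants, since by Marcinkiewicz's
theorem\cite{marc} only Gaussian laws have finitely many.

To compare with \eqnn{le}, let us assign a temperature to each moment,
\begin{equation}
  T_j^{(n)}=\left[\frac{\vev{p_j^{2n}}}{(2n-1)!!}\right]^{1/n},
  \qquad
  \delta_{LE}=\bigl(T_j^{(2)}/T_j^{(1)}\bigr)^2-1 .
\end{equation}
Local equilibrium requires $T_j^{(n)}=T_j$ for all $n$. We insert
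$s^2=2nT_+$ in $\vev{p_j^{2n}}\geq s^{2n}\mu(p_j>s)$, and use
\eqnn{tail} and $[(2n-1)!!]^{1/n}\sim2n/e$. This gives
$\liminf_nT_j^{(n)}\geq T_+$. Conversely, \eqnn{upper} gives
$\mu(|p_j|\geq s)\leq Ce^{-\beta s^2/2}$ for each $0<\beta<1/T_+$, and
hence $\vev{p_j^{2n}}\leq Cn!(2/\beta)^n$. In the steady states of
Theorem 2 we therefore have the exact law
\begin{equation}
  \label{eq:law}
  \lim_{n\to\infty}T_j^{(n)}=T_+\qquad\hbox{for every site }j.
\end{equation}

We prove Theorem 1 by finding a sequence of kicks that reaches a given
high energy configuration quickly and wastes almost no energy, and
then estimating its probability. Fix a time $t_*>0$, to be chosen
later. A {\it path} follows Hamilton's equations except for finitely
many kicks, each of which sets the momentum of one hot site to a
chosen value $\xi$. The kicks must be separated by at least $t_*$ from
each other and from both ends of the path. Paths can be concatenated,
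and the time reverse of a path, with $p\to-p$, is a path. The {\it
cost} of a path is $\sum\xi^2/2$. A kick applied when the momentum
vanishes costs exactly the energy it adds, and we call it {\it
lossless}.

We repeatedly use the following {\it layer argument}, which is
standard\cite{rt00,cehr}. Suppose that the force across each bond is a
strictly monotone function of the difference of the coordinates, and
that the coordinates of the first layer are constant during a time
interval. Each of its sites has one neighbor in the second layer, and
its equation of motion forces that neighbor to be constant too. By
induction, the whole system is at rest. For the flow of $H$, and for
that of $H_0$ in case (B), this implies $x=0$, because
$\phi\cdot\nabla U_2\geq0$ and $\phi\cdot\nabla U_4=4U_4>0$ for
$\phi\neq0$.

\begin{lemma}
  For each $R$, any two points with $H\leq R$ are joined by a path
  whose duration, energy and cost are bounded independently of the two
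  points.
\end{lemma}

\pf{Proof}
Let $e^{tA}$ be the flow linearized at the origin, and $e_i$ the unit
vector in the direction $p_i$. For any $t_0$, the vectors $e^{tA}e_i$
with $i$ hot and $t\geq t_0$ span phase space. Indeed, if $x$ is
symplectically orthogonal to all of them, then $\phi_i(e^{-tA}x)=0$
for these $i$ and $t$. The linear equations of motion then make the
layers vanish one after another, so $x=0$.

We can thus choose a basis $e^{t_kA}e_{i_k}$ with $t_1\geq t_*$ and
$t_{k+1}\geq t_k+t_*$. Start at the origin, add $\zeta_k$ to $p_{i_k}$
at time $t_f-t_k$, and stop at $t_f=\max t_k+t_*$. The endpoint is a
smooth function of $\zeta$ with an invertible derivative at $\zeta=0$.
So, for some $\epsilon>0$, every point with $H<\epsilon$ is reached
from the origin with uniform bounds.

Next, from any point there is a path into $\{H<\epsilon\}$. Otherwise
the reachable energies would have an infimum $E>0$, and reachable
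points would accumulate at some $x'$ with $H(x')=E$. By the layer
argument, the trajectory of $x'$ has a non-zero hot momentum at some
time $t\geq t_*$. Setting it to zero brings the energy below $E$. The
same kick does so for all points near $x'$, a contradiction. By
continuity and compactness, finitely many sequences of kicks suffice
for the whole set $\{H\leq R\}$.

Combining the two constructions and their time reverses, we join any
two points through the origin. The number of kicks and the energy are
bounded, and hence so is the cost.
\done

In case (B), a high energy cannot stay away from the boundaries.

\begin{lemma}
  In case (B), for each $\gamma>0$ there are $c,E_0>0$ with the
  following property. On any Hamiltonian trajectory of energy
  $E\geq E_0$, and for $i=1,L$, the times at which $p_i^2\leq cE$
  occupy measure at most $\gamma$ in any unit time interval.
\end{lemma}

\pf{Proof}
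Rescale with $a=E^{1/4}\geq1$. A unit interval becomes an interval of
length $a$, which is covered by at most $2a$ unit intervals. It is
therefore enough to bound by $\gamma/2$ the measure of the times in
$[0,1]$ at which $p_i^2\leq c$, for the flow of $H_0+a^{-2}U_2$ at
energy one. If this failed along a sequence $c\to0$, $a\to\infty$, a
subsequence of the trajectories would converge uniformly to a
trajectory of $H_0$ of energy one, on which $p_i$ vanishes on a set of
positive measure. By analyticity $p_i$ would vanish identically,
contradicting the layer argument.
\done

The main step is the next lemma. We write $B(y,\eta)$ for the open
ball of radius $\eta$ around $y$. From now on, the positive constants
$c$ and $C$ may change from line to line, but do not depend on $a$ or
on the starting point.

\begin{lemma}
  Fix $y$, $\eta>0$ and $R$. For all large $a$, from every $x$ with
  $H(x)\leq R$ there is a path to some $x_f\in S_aB(y,\eta)$ with
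  duration at most $Ca$, energy at most $Ca^4$, and cost at most
  $H(x_f)+C$.
\end{lemma}

\pf{Proof in case (B)}
We reverse a dissipative path, as in \cite{rt00}. Start from $S_ay$
with its momenta reversed. While $H\geq E_0$, Lemma 2 with
$\gamma=1/2$ lets us wait between $t_*$ and $t_*+1$ and then remove a
fixed fraction of the energy by setting $p_1=0$. After $O(\log a)$
kicks we have $H<E_0$, and we wait a further time $t_*$. The reverse
of this path ends at $S_ay$, and all its kicks are lossless. Lemma 1
joins $x$ to its starting point.
\done

Lemma 2 is false for the $\phi^4$ theory, because of the breathers.
There we lock all the sites into a resonance, in general of high
order, and raise their frequencies together. The idea is that of phase
stability, or autoresonance\cite{auto}, and the reduction of a
resonance to pendulum motion is classical\cite{chirikov}. We have to
show that lossless kicks at the boundary can maintain the lock across
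the whole lattice, for a dense set of frequency ratios.

\medskip
\pf{Proof in case (A)}
We first derive the motion near a resonance. The solution of
$u''=-u^3$ with least period $2\pi$ and a maximum at zero is
\begin{equation}
  \label{eq:u}
  u(\theta)=\kappa\,{\rm cn}(\kappa\theta)
  =\sum_{l=1,3,5,\dots}c_l\cos l\theta,\qquad
  c_l=\frac{2\sqrt2}{\cosh(l\pi/2)}>0 .
\end{equation}
Here the modulus is $1/\sqrt2$, $\kappa=2{\sf K}/\pi$ with $\sf K$ the
complete elliptic integral, and the series is the standard one for
${\rm cn}$\cite{dlmf}. At each site we introduce a frequency $w_j>0$
and an angle $\theta_j$ by $\phi_j=w_ju(\theta_j)$,
$p_j=w_j^2u'(\theta_j)$. Since $2u'^2+u^4=\kappa^4$, we have
$p_j^2/2+\phi_j^4/4=\kappa^4w_j^4/4$, and Hamilton's equations become
\begin{equation}
  \label{eq:aa}
  \dot w_j=\frac{u'(\theta_j)f_j}{\kappa^4w_j},\qquad
  \dot\theta_j=w_j-\frac{u(\theta_j)f_j}{\kappa^4w_j^2},\qquad
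  f_j=\sum_{k\sim j}\phi_k-d_j\phi_j ,
\end{equation}
where $d_j$ is $m_j$ plus the number of neighbors of $j$. The map
$S_a$ multiplies the frequencies by $a$ and preserves the angles.

Choose odd positive integers $n_j$ and, for large $\Omega$, write
\begin{equation}
  \label{eq:lock}
  w_j=n_j(\Omega+v_j),\qquad
  \theta_j=n_j(\psi+q_j)\pmod{2\pi},
\end{equation}
with $\dot\psi=\Omega$. Put $M_j=\kappa^4n_j^4$. For bounded $v$,
\eqnn{aa} gives
\begin{equation}
  \label{eq:fast}
  \dot q_j=v_j+O(\Omega^{-1}),\qquad
  M_j\dot v_j=n_j^2u'(\theta_j)
  \Bigl[\sum_{k\sim j}n_ku(\theta_k)-d_jn_ju(\theta_j)\Bigr]
  +O(\Omega^{-1}).
\end{equation}
When we average over $\psi$, the term $uu'$ drops out and we obtain a
lattice of rotors,
\begin{equation}
  \label{eq:rotor}
  \dot q_j=v_j,\qquad
  M_j\dot v_j=-\sum_{k\sim j}V_{jk}'(q_j-q_k),\qquad
  V_{jk}(s)=\frac{n_jn_k}{2}\sum_{ln_j=l'n_k}
  c_lc_{l'}\bigl(1-\cos(ln_js)\bigr).
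\end{equation}
The last sum runs over odd $l,l'>0$. It contains the term $l=n_k$,
$l'=n_j$, so that $V_{jk}''(0)>0$.

On bounded time intervals, solutions of \eqnn{fast} and \eqnn{rotor}
with the same bounded initial data differ by $O(\Omega^{-1})$,
uniformly in the initial $\psi$. To see this, note first that $\dot v$
is bounded while all $|v_j|\leq\Omega/2$, so $v$ stays bounded. Up to
$O(\Omega^{-1})$, the two vector fields differ by a smooth function of
$(q,\psi)$ with zero mean in $\psi$. This function has a periodic
primitive in $\psi$, so an integration by parts shows that its time
integral is $O(\Omega^{-1})$. Gronwall's inequality gives the claim.

We next show that the rotors can be accelerated while they remain
locked. Restrict \eqnn{rotor} to the invariant subspace
$\sum M_jq_j=\sum M_jv_j=0$. The energy
\begin{equation}
  W=\sum_j\frac{M_jv_j^2}{2}+\sum_{\vev{jk}}V_{jk}(q_j-q_k)
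\end{equation}
is conserved. Take a closed ball around the origin on which all
$V_{jk}''(q_j-q_k)>0$. There $W$ is strictly convex, and its only
critical point is the origin. For small $h>0$, the part ${\cal N}_h$
of the ball where $W\leq h$ is compact, lies in the interior of the
ball, and is invariant. It shrinks to the origin as $h\to0$.

A {\it move} $(t,i,g)$ consists in following \eqnn{rotor} for a time
$t\geq t_*$, adding $g>0$ to $v_i$ at a hot site $i$, and subtracting
the weighted mean $M_ig/\sum_jM_j$ from all velocities. It changes $W$
by $M_ig\,v_i(t)+O(g^2)$. We claim that from each point of
${\cal N}_h$ some move ends inside the ball with $W<h$.

If $W<h$ initially, any small $g$ will do. If $W=h$, it suffices to
find a hot $i$ and $t\geq t_*$ with $v_i(t)<0$. Were there none, each
hot $q_i(t)$ would be monotone and bounded for $t\geq t_*$, and hence
convergent. On a trajectory in the $\omega$--limit set, the first
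layer would then be constant. By the layer argument this trajectory is
the origin, which contradicts $W=h$ and proves the claim. By
continuity and compactness, there are $h'<h$ and a {\it finite} list
of moves such that each point of ${\cal N}_h$ is sent into
${\cal N}_{h'}$ by one of them.

We now carry out these moves in the original system. Call $x$ {\it
locked at} $\Omega$ if it has the form \eqnn{lock} for some real
$\psi$ and some $(q,v)\in{\cal N}_h$. From such a point, select the
move $(t,i,g)$ and follow the Hamiltonian flow for the time $t$. Wait
a further $O(\Omega^{-1})$ until $\theta_i$ is a multiple of $\pi$, so
that $p_i=0$. Then apply the lossless kick
\begin{equation}
  \label{eq:kick}
  \frac{\xi^2}{2}=\frac{\kappa^4}{4}
  \left[(w_i+n_ig)^4-w_i^4\right]=O(\Omega^3).
\end{equation}
It increases $v_i$ by exactly $g$. Afterwards $u(\theta_i)$ has the
same sign as before, and $u'(\theta_i)=\xi/w_i^2=O(\Omega^{-1/2})$.
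The zeros of $u'$ are simple, so $\theta_i$ has changed by
$O(\Omega^{-1/2})$.

Absorb the weighted means of $q$ and $v$ into $\psi$ and $\Omega$. The
new $(q,v)$ is within $O(\Omega^{-1/2})$ of ${\cal N}_{h'}$, and
$\Omega$ has increased by $M_ig/\sum_jM_j+O(\Omega^{-1/2})$. Since the
list of moves is finite, there is an $\Omega_0$ with the following
property. A point locked at $\Omega\geq\Omega_0$ can be taken, in a
bounded time and with one lossless kick, to a point locked at
$\Omega'$, where
\begin{equation}
  \label{eq:step}
  c\leq\Omega'-\Omega\leq C .
\end{equation}
Each step returns to the same set ${\cal N}_h$, so the errors do not
accumulate.

It remains to choose $n_j$ and $h$. The ball $B(y,\eta)$ contains a
point whose frequencies $w_j^*$ are positive and rationally
independent. Under the uncoupled flow of $H_0$, the point $y_0$ with
$w=w^*$, $\theta=0$ moves densely on the same torus, so it lies in
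$B(y,\eta)$ at some time $s_*>0$. There is then an open neighborhood
$\cal U$ of $y_0$ which the flow of $H_0+a^{-2}U_2$ maps into
$B(y,\eta)$ at time $s_*$, for all large $a$. Take $\sigma>0$ small,
and let $n_j$ be an odd integer nearest to $w_j^*/\sigma$. Then take
$h$ so small that $\cal U$ contains the compact set
\begin{equation}
  \label{eq:target}
  \{w_j=\sigma n_j,\ \theta_j=n_jq_j\ :\ (q,v)\in{\cal N}_h\}.
\end{equation}
None of these choices depends on $a$.

Lemma 1 takes $x$ to a fixed point locked at $\Omega_0$. By
\eqnn{step}, at most $Ca$ steps then bring $\Omega$ into
$[\sigma a,\sigma a+C]$. Wait for a time $t_*$, and a further $O(1/a)$
until $\psi$ is a multiple of $2\pi$. The state, rescaled by
$S_a^{-1}$, is now within $O(1/a)$ of \eqnn{target}, and so lies in
$\cal U$. A time $s_*/a$ later, the system is in $S_aB(y,\eta)$. All
kicks after those of Lemma 1 are lossless, which gives the bounds on
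the energy and the cost.
\done

The thermostats ring more often than a path requires, and the cold one
cannot be switched off. We show that the unwanted rings can be made
harmless at a negligible price.

\medskip
\pf{Proof of Theorem 1}
Take $y\in O$ and $\eta$ with $B(y,3\eta)\subset O$. Consider an
initial state with $H(x)\leq R$ and all $r_i\leq R$. Let $t_f\leq Ca$
be the duration of the path in Lemma 3, and continue this path beyond
$t_f$ by the Hamiltonian flow.

We plan the rings at each thermostatted site $i$ as follows. We
include $r_i$ and the times at which the path kicks $i$. Successive
times of this kind are at least $t_*-R$ apart. We fix $t_*>R$ so large
that any such gap can be divided into equal parts of length within
$\delta$ of $\tau_i$, and we add the division points. After the last
of these times, we add points in steps of $\tau_i$ until
$t_f+2+\delta$ is passed.

Since $|\phi_i|\leq Ca$ and $\dot\phi_i=p_i$, the mean value theorem
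lets us shift each added point by at most $\delta$ to a time at which
$|p_i|\leq Ca$. At these times, and at $r_i$, the planned new momentum
is the current one, so that the path is unchanged. There are at most
$Ca$ such idle rings, and their total cost is at most $Ca^3$. All
planned intervals are within $3\delta$ of $\tau_i$.

Let $\rho=e^{-Ka^2}$, with $K$ fixed below. Let $\cal E$ be the event
that all these intervals and new momenta lie within $\rho$ of their
planned values. By independence and \eqnn{window},
\begin{equation}
  \label{eq:prob}
  {\rm P}({\cal E})\geq(c\rho)^{Ca}e^{-H(x_f)/T_+-Ca^3}
  \geq e^{-H(x_f)/T_+-C(K+1)a^3}.
\end{equation}

On $\cal E$, each ring occurs within $Ca\rho$ of its planned time.
Call a time exceptional if it lies between a planned ring and the
corresponding actual one. These times have total measure at most
$Ca^2\rho$. Let $D(t)$ be the largest difference between the actual
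and planned fields $\phi_j$ up to time $t$. While $D\leq1$, the forces
on both trajectories are $O(a^3)$ and differ by at most $Ca^2D$. Each
momentum equals its last assigned value, or its initial value, plus
the integral of the force since then. The momenta therefore differ by
at most $Ca^4$ at exceptional times, and by at most
$Ca^4\rho+Ca^2\int_0^tD$ at other times. Integrating, we find for
$t\leq t_f+1$
\begin{equation}
  D(t)\leq Ca^6\rho+Ca^2\int_0^t\!ds\int_0^s\!ds'\,D(s'),
  \qquad\hbox{so that}\qquad
  D(t)\leq Ca^6\rho\,e^{Cat}\leq\rho\,e^{C_1a^2}.
\end{equation}
The constant $C_1$ does not depend on $K$, and we set $K=C_1+1$. Then
$D$ never reaches one, and at non-exceptional times the actual state
is exponentially close to the planned one.

The planned state remains in $S_aB(y,2\eta)$ for a time $c/a$ after
$t_f$. So, uniformly over the initial states considered,
\begin{equation}
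  \label{eq:occupation}
  \int_0^{Ca}{\rm P}_z\bigl(x(t)\in S_aO\bigr)\,dt\geq
  \exp\Bigl[-a^4\sup_{B(y,\eta)}H_0/T_+-Ca^3\Bigr].
\end{equation}
For a steady state, choose $R$ so that these initial states have
probability at least $1/2$, and average over $z$. The average of the
left side is $Ca\,\mu(S_aO)$. For a finite time average, choose $R$ to
include the given initial state; the left side is at most
$t(a)\mu(S_aO)$. In both cases \eqnn{lower} follows by letting
$a\to\infty$, then $\eta\to0$, and optimizing over $y$.
\done

For the upper bound we use the Lyapunov function $e^{\beta H}$,
adapting the strategy of \cite{rt02,cehr} to kicks.

\medskip
\pf{Proof of Theorem 2}
Let $G(t)$ and $Q(t)$ be the sums of $p_i^2/2$ just after and just
before the rings up to time $t$, so that $H(x(t))=H(x)+G(t)-Q(t)$. Fix
$0<\beta<1/T_+$. Given the clocks, each ring contributes a factor of
at most $\chi=(1-\beta T_+)^{-1/2}$ to ${\rm E}\,e^{\beta G}$. A clock
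with interval $\tau$ rings more than $k$ times by time $t$ with
probability at most $e^{st}({\rm E}\,e^{-s\tau})^k$, for any $s>0$.
Choosing $s$ with $\chi\,{\rm E}\,e^{-s\tau}<1$, and using the
independence of the clocks, we obtain
\begin{equation}
  \label{eq:growth}
  {\rm E}_z\,e^{\beta G(t)}\leq Ce^{Ct}
\end{equation}
uniformly in $z$. On $S_aF$ we have $H\geq a^4\inf_FH_0$. Markov's
inequality, with $t(a)=o(a^4)$ and $\beta\to1/T_+$, proves
\eqnn{upper} for finite time averages.

Now take case (B), with intervals that have a density and are bounded
by $t_0/2$. We may restrict to states with $r_i\leq t_0/2$. We claim
that, for each $Q_0$,
\begin{equation}
  \label{eq:removed}
  {\rm P}_z\bigl(Q(t_0)\leq Q_0\bigr)\to0
  \quad\hbox{as }H(x)\to\infty,\quad\hbox{uniformly in }r.
\end{equation}
Let $x'(t)$ be the process in which the hot clock is silenced after
its first ring. The next hot interval $\tau$ is independent of $x'$,
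and $x(t)=x'(t)$ before the time $r_1+\tau\leq t_0$. Let $J$ be the
set of times in $[0,t_0]$ at which $x'$ has energy at least $H(x)-Q_0$
and $p_1^2\leq2Q_0$. If $Q(t_0)\leq Q_0$, then almost surely
$r_1+\tau\in J$. The trajectory $x'$ consists of Hamiltonian pieces
whose expected number is bounded. By Lemma 2, the expected measure of
$J$ tends to zero. Since $\tau$ has a density, \eqnn{removed} follows.

The variables $e^{\beta G(t_0)}$ are uniformly integrable, because
\eqnn{growth} also holds for a slightly larger $\beta$. Hence
\eqnn{removed} gives ${\rm E}_z\,e^{\beta(G(t_0)-Q(t_0))}\to0$.

For exponential clocks we take $x$ as the state and $t_0=1$. The time
of the first ring has a density, so Lemma 2 gives \eqnn{removed} on
the event that some ring occurs. On the complementary event $G=Q=0$.
The upper limit of the same expectation is then at most the
probability of no ring, which is less than one.

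In both situations, using \eqnn{growth} at bounded energies, we have
\begin{equation}
  \label{eq:drift}
  {\rm E}_z\,e^{\beta H(x(t_0))}\leq\alpha\,e^{\beta H(x)}+C,
  \qquad\alpha<1 .
\end{equation}
Start from a fixed $x$, with $r$ in its stationary law, which has a
density. By \eqnn{growth} and \eqnn{drift}, the time averaged laws are
tight. The transition probabilities at time $t$ are weakly continuous
in the state except where some $r_i=t$, and this set is null for every
limit point. The Krylov--Bogoliubov argument thus gives a steady
state.

Finally, in any steady state, iteration of \eqnn{drift} and Jensen's
inequality give
\[
  \bigl\langle\min(e^{\beta H},N)\bigr\rangle\leq
  \Bigl\langle\min\Bigl(\alpha^ne^{\beta H}+\frac{C}{1-\alpha},
  N\Bigr)\Bigr\rangle .
\]
Letting $n\to\infty$ and then $N\to\infty$ shows that
$\vev{e^{\beta H}}<\infty$. Markov's inequality and $\beta\to1/T_+$
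yield \eqnn{upper}.
\done

We can now return to the questions raised in \cite{aoki}, for the tail
of the local distribution.
\begin{enumerate}
\item There is a measure of the violation that is independent of the
  timing of the kicks. In the steady states of Theorem 2, the limit
  \eqnn{law} is the same for exponential and for nearly periodic
  clocks, at any rates. By contrast, the coefficient $C_{LE}$ measured
  in \cite{aoki} for the $\phi^4$ chain changes by almost a factor of
  two when the interval is halved.
\item The local distribution retains information about a distant
  boundary. By \eqnn{law}, the distribution of a single momentum
  determines $T_+$. Two such steady states with different $T_+$ never
  have the same distribution at any pair of sites, even if $T$ and
  $\nabla T$ agree there. In the $\phi^4$ theory, too,
  $\sup_nT_j^{(n)}-T_j\geq T_+-T_j$. The right side is of first order
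  in the gradient for a nearly linear profile, in which case a
  quadratic law like \eqnn{le} cannot hold for $T_j^{(n)}$ uniformly
  in $n$.
\item The effect is present at every size. Our constants are not
  uniform in $L$, however, and the hot tail may set in at ever larger
  momenta as $L$ grows. The results are therefore compatible with
  convergence to a local Maxwellian as $L\to\infty$ at fixed boundary
  temperatures.
\end{enumerate}

To summarize, the hotter thermostat can produce any high energy
configuration at the same exponential cost as in its own equilibrium
state. In the $\phi^4$ theory it can do so through phase locking,
despite the decoupling of the sites. As a consequence, local
equilibrium fails at every site that is colder than this thermostat.

Several questions are left open. We have not determined $C_{LE}$, or
shown that the fourth cumulant in particular is non-zero. Our proof
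needs some randomness in the timing, so strictly periodic kicks are
not covered, and neither are Langevin or deterministic thermostats.
For the pure $\phi^4$ theory, Theorem 1 applies to every steady state
and is sharp for finite time averages, but we have not proved that a
steady state exists or that it obeys \eqnn{upper}. That would require
control of the slow decay of breathers\cite{hm}, and would extend
\eqnn{law} to this theory.

\begin{thebibliography}{99}
\bibitem{ak-le} K. Aoki, D. Kusnezov, {\sl Phys. Lett.} {\bf A309}
  (2003) 377; arXiv:nlin/0105063.
\bibitem{aoki} K. Aoki, {\sl Violations of local equilibrium and
  stochastic thermostats}, arXiv:nlin/0608042.
\bibitem{rt00} L. Rey-Bellet, L.E. Thomas, {\sl Commun. Math. Phys.}
  {\bf 215} (2000) 1; arXiv:math-ph/0001016.
\bibitem{rt02} L. Rey-Bellet, L.E. Thomas, {\sl Commun. Math. Phys.}
  {\bf 225} (2002) 305.
\bibitem{cehr} N. Cuneo, J.-P. Eckmann, M. Hairer, L. Rey-Bellet,
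  {\sl Electron. J. Probab.} {\bf 23} (2018) no.~55; arXiv:1712.09413.
\bibitem{rll} Z. Rieder, J.L. Lebowitz, E. Lieb, {\sl J. Math. Phys.}
  {\bf 8} (1967) 1073.
\bibitem{dfg} A. De Masi, P.A. Ferrari, D. Gabrielli, {\sl Hidden
  temperature in the KMP model}, arXiv:2310.01672.
\bibitem{hm} M. Hairer, J.C. Mattingly, {\sl Commun. Pure Appl.
  Math.} {\bf 62} (2009) 999; arXiv:0712.3884.
\bibitem{review} P. Germain, J. La, A. Menegaki, {\sl A review on the
  kinetic theory of oscillator chains}, arXiv:2606.01358.
\bibitem{andersen} H.C. Andersen, {\sl J. Chem. Phys.} {\bf 72} (1980)
  2384.
\bibitem{marc} J. Marcinkiewicz, {\sl Math. Z.} {\bf 44} (1939) 612.
\bibitem{auto} E.M. McMillan, {\sl Phys. Rev.} {\bf 68} (1945) 143;
  J. Fajans, L. Friedland, {\sl Am. J. Phys.} {\bf 69} (2001) 1096.
\bibitem{chirikov} B.V. Chirikov, {\sl Phys. Rep.} {\bf 52} (1979)
  263.
\bibitem{dlmf} {\sl NIST Digital Library of Mathematical Functions},
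  \S22.11.
\end{thebibliography}
\end{document}
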